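\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{itheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{idefinition}[itheorem]{Definition}

\newcommand\bR{{\mathbb R}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\inter}{int}

\title{Parkable convex sets via support functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Answering questions of G.~Bergman, A.~Chirvasitu characterized ellipsoids and sets with a center of symmetry in $\bR^n$, $n\ge 3$, in terms of parkability: the possibility of moving a subset onto the origin by a translation that keeps it inside a given body. We give short, self-contained proofs of both theorems. They work directly in every dimension and use no algebraic topology and no earlier characterization of ellipsoids or Hilbert spaces. For ellipsoids, only triangles need to be parkable.

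The same argument proves Blaschke's illumination theorem without regularity assumptions.
\end{abstract}

\section*{Introduction}

This note concerns two questions posed by Bergman \cite[Questions 31 and 32]{berg} and settled by Chirvasitu \cite{chir}. Throughout, convex sets are non-empty, and a \emph{convex body} is a compact convex subset of $\bR^n$ that has interior points and contains $0$, possibly on its boundary. A set $C$ is \emph{centrally symmetric} if $C=-C$, and \emph{has a center of symmetry} if $C=2c-C$ for some $c\in C$.

\begin{idefinition}
Given convex sets $C\subseteq B$ with $0\in B$, we call $C$ \emph{parkable in $B$} if $0\in C+v\subseteq B$ for some vector $v$. A compact convex set is \emph{universally parkable} if each of its translates is parkable in every centrally symmetric compact convex set containing that translate.
\end{idefinition}

The first theorem of \cite{chir} answers Question 32.

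\begin{itheorem}\label{th.sym}
A universally parkable set in $\bR^n$, $n\ge 3$, has a center of symmetry.
\end{itheorem}

The second, which answers Question 31, is the equivalence of (i), (ii) and (iii) below. We add a fourth condition, in which a \emph{triangle} is the convex hull of at most three points.

\begin{itheorem}\label{th.ell}
Let $n\ge 3$. The following conditions on a convex body $B\subset\bR^n$ are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $B$ is an ellipsoid with center $0$.
\item $B=-B$, and all non-empty hyperplane sections of $B$ have centers of symmetry.
\item All closed convex subsets of $B$ are parkable in $B$.
\item All triangles contained in $B$ are parkable in $B$.
\end{enumerate}
\end{itheorem}

In \cite{chir} both theorems are reduced to $n=3$ by results of geometric tomography. Theorem~\ref{th.sym} then comes from the Borsuk--Ulam theorem. Theorem~\ref{th.ell} requires a multivalued version of Borsuk--Ulam and two characterizations of Hilbert space, due to Kakutani--Mackey and to Istr\u{a}\c{t}escu.

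Theorem~\ref{th.ell} can also be assembled from older results. Central symmetry follows from Hammer's theorem on diameters \cite{ham}. Once $B=-B$, condition (iv) says that every triangle contains one of its Chebyshev centers for the norm defined by $B$, and the theorem of Klee \cite{klee} and Garkavi \cite{gar} applies (see also \cite{mp}). Alternatively, Bergman's remarks following his Question 31 lead from (iii) to the hypothesis of the Blaschke--Kakutani theorem (\cite{kak}, \cite[Theorem 12.5]{gru}; see \cite{imn} for a recent proof through the fundamental theorem of projective geometry). Either route leaves the main work to a substantial characterization of ellipsoids. We use none of these results.

Here is an outline of the proofs. For Theorem~\ref{th.sym}, parkability shows that the odd part of the support function has a hyperplane as its zero set whenever the set misses the origin. This forces the odd part to be additive.

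For Theorem~\ref{th.ell}, inscribe a triangle in $B$ so that outer normals at its vertices add up to zero. Under any translation that keeps the triangle in $B$, each vertex stays in its face. Parking it therefore gives a linear relation between subgradients of the support function. A one-variable lemma turns such relations into symmetries: applied once it gives $B=-B$, and applied again it gives an affine half-turn of $B$ for almost every direction. These half-turns all preserve one inner product, for which $B$ is then a ball.

Several ingredients have precedents. Comparing parallel sections through their tangent directions goes back to Blaschke \cite{bla}; Lemma~\ref{le.even} is a version of this idea that needs no regularity, and Proposition~\ref{pr.symm} is essentially Hammer's theorem. The invariant inner product in Lemma~\ref{le.turn} is the classical inertia form. From \cite{chir} we take the test sets $\co(D\cup -D)$ (Lemma 2.3 there), the two-point case of Lemma~\ref{le.jam} (proof of Proposition 3.5), and the idea of producing half-turns about chords joining exposed points (Lemmas 3.15 and 4.6). The simplification comes from the additivity argument, and from passing directly from three normals to the half-turns.

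In Section~\ref{se.illum} the same two lemmas give the remaining theorem of \cite{chir}, on illuminated bodies.

\section{Preliminaries}

\subsection{Support functions}

The \emph{support function} and the \emph{faces} of a compact convex set $K\subset\bR^n$ are
\[
h(\xi)=h_K(\xi)=\max_{x\in K}\xi\cdot x,\qquad F(\xi)=\{x\in K\ |\ \xi\cdot x=h(\xi)\}.
\]
Recall that $K\subseteq K'$ if and only if $h_K\le h_{K'}$. If $K$ has interior points, its \emph{width} $w(\xi)=h(\xi)+h(-\xi)$ is a norm.

Let $f$ be a real-valued convex function on a linear subspace $V\subseteq\bR^n$. We call $x\in\bR^n$ a \emph{subgradient} of $f$ at $\xi\in V$ if the function $\eta\mapsto f(\eta)-x\cdot\eta$ on $V$ attains its minimum at $\xi$. Directly from the definitions:
\begin{itemize}
\item every $x\in F(\xi)$ is a subgradient of $h$ at $\xi$;
\item if $x\in F(\xi)$ and $x'\in F(-\xi)$, then $x-x'$ is a subgradient of $w$ at $\xi$.
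\end{itemize}
We use two standard facts from analysis. A real-valued convex function is Lipschitz on compact sets and differentiable almost everywhere \cite[Theorems 10.4 and 25.5]{rock}; in particular, $F(\theta)$ is the single point $\nabla h(\theta)$ for almost every $\theta$. A Lipschitz function on an interval is differentiable almost everywhere and is the integral of its derivative.

\subsection{Even functions and half-turns}

The first lemma will produce symmetries, and the second will recognize an ellipsoid from them.

\begin{lemma}\label{le.even}
Let $V\subseteq\bR^n$ be a linear subspace with $\dim V\ge 2$, let $N$ be a norm on $V$, and let $f:V\to\bR$ be convex. Suppose that at each non-zero point of $V$ there are subgradients $x$ of $f$ and $y$ of $N$ with $x\in\bR y+V^\perp$. Then $f$ is even.
\end{lemma}
\begin{proof}
Given $0\ne\xi\in V$, join $\xi$ to $-\xi$ by a Lipschitz path $\gamma$ in $V$ along which $N$ is constant (rescale a semicircle radially). Then $f\circ\gamma$ is Lipschitz too. Consider a parameter $t$ at which both $\gamma$ and $f\circ\gamma$ are differentiable, and let $x,y$ be the given subgradients at $\gamma(t)$. The functions $f\circ\gamma-x\cdot\gamma$ and $N\circ\gamma-y\cdot\gamma$ have minima at $t$, so
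\[
(f\circ\gamma)'(t)=x\cdot\gamma'(t)\qquad\text{and}\qquad 0=y\cdot\gamma'(t).
\]
Since $\gamma'(t)\in V$ and $x\in\bR y+V^\perp$, we get $(f\circ\gamma)'(t)=0$. This holds for almost every $t$, so $f(\xi)=f(-\xi)$.
\end{proof}

\begin{lemma}\label{le.turn}
Let $B\subset\bR^n$, $n\ge 2$, be a convex body with support function $h$. Suppose that for a dense set of $\theta\ne0$ there is a linear complement $V$ of $\bR\theta$ such that
\begin{equation}\label{eq.turn}
h(\xi+s\theta)=h(-\xi+s\theta)\qquad\text{for all }\xi\in V,\ s\in\bR.
\end{equation}
Then $B$ is an ellipsoid with center $0$.
\end{lemma}
\begin{proof}
Let $R$ be the linear involution $\xi+s\theta\mapsto-\xi+s\theta$. Condition \eqref{eq.turn} says that $h\circ R=h$, that is, $R^tB=B$. As $|\det R|=1$, it follows that $R$ preserves the inner product
\[
\langle a,b\rangle=\int_B(a\cdot x)(b\cdot x)\,dx .
\]
So $R$ is the orthogonal half-turn about $\bR\theta$ for this inner product:
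\[
R=R_\theta:a\mapsto 2\frac{\langle a,\theta\rangle}{\langle\theta,\theta\rangle}\,\theta-a .
\]
By continuity, $h\circ R_\theta=h$ for every $\theta\ne0$. If $\langle a,a\rangle=\langle b,b\rangle$, then $R_\theta a=b$ for $\theta=a+b$ (or, when $b=-a$, for any $\theta\ne 0$ with $\langle a,\theta\rangle=0$), and so $h(a)=h(b)$. Thus $h(a)=r\sqrt{\langle a,a\rangle}$ for a constant $r$, which is positive because $B$ has positive width. This is the support function of an ellipsoid with center $0$.
\end{proof}

\section{Universally parkable sets}

This section proves Theorem~\ref{th.sym} and is independent of the two lemmas above. For a compact convex set $C$ put
\[
g_C(\xi)=h_C(\xi)-h_C(-\xi).
\]
This function is continuous, satisfies $g_C(t\xi)=t\,g_C(\xi)$ for all real $t$, and changes under translation by the rule $g_{C+u}(\xi)=g_C(\xi)+2u\cdot\xi$.

\begin{lemma}\label{le.zero}
If a compact convex set $D$ with $0\notin D$ is parkable in $\co(D\cup-D)$, then the zero set of $g_D$ is a linear hyperplane.
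\end{lemma}
\begin{proof}
There is a point $d\in D$, necessarily non-zero, with $D-d\subseteq\co(D\cup-D)$. In terms of support functions,
\[
h_D(\xi)-d\cdot\xi\le\max\{h_D(\xi),h_D(-\xi)\}\qquad\text{for all }\xi.
\]
Hence $g_D(\xi)<0$ whenever $d\cdot\xi<0$. Being odd, $g_D$ is positive where $d\cdot\xi>0$, and being continuous, it vanishes on $d^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.sym}]
Let $C$ be universally parkable and let $\xi,\eta$ be linearly independent. The vectors $u$ with $g_{C+u}(\xi)=g_{C+u}(\eta)=0$ form an affine subspace of dimension $n-2\ge1$, so we can choose one outside the bounded set $-C$. Lemma~\ref{le.zero} applies to $D=C+u$ and gives $g_{C+u}(\xi+\eta)=0$. Since $g_{C+u}-g_C$ is linear,
\[
g_C(\xi+\eta)=g_C(\xi)+g_C(\eta).
\]
Together with homogeneity, this shows that $g_C$ is linear, say $g_C(\xi)=2c\cdot\xi$. Then $g_{C-c}=0$, which means $C-c=c-C$. Finally $c\in C$ by convexity.
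\end{proof}

\section{Parkability and ellipsoids}

We turn to Theorem~\ref{th.ell}, whose substance is the implication (iv) $\Rightarrow$ (i). In this section $B\subset\bR^n$, $n\ge3$, is a convex body, and $h$, $F$ and $w$ refer to $B$. Condition (iv) enters only through the following observation.

\begin{lemma}\label{le.jam}
Assume (iv). If $k\in\{2,3\}$ and $\xi_1+\dots+\xi_k=0$, then there are points $x_i\in F(\xi_i)$ with $0\in\co\{x_1,\dots,x_k\}$.
\end{lemma}
\begin{proof}
Pick any $p_i\in F(\xi_i)$ and park their convex hull by a translation $v$. The points $x_i=p_i+v$ lie in $B$, so $\xi_i\cdot v\le0$ for each $i$. These numbers add up to zero, so they all vanish, and $x_i\in F(\xi_i)$.
\end{proof}

Two normals give central symmetry.

\begin{proposition}\label{pr.symm}
If $B$ satisfies (iv), then $B=-B$.
\end{proposition}
\begin{proof}
For $\xi\ne0$, Lemma~\ref{le.jam} provides $x\in F(\xi)$ and $x'\in F(-\xi)$ with $0\in\co\{x,x'\}$. Then $x$, a subgradient of $h$ at $\xi$, is a multiple of $x-x'$, a subgradient of $w$ at $\xi$. By Lemma~\ref{le.even} with $V=\bR^n$ and $N=w$, the function $h$ is even.
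\end{proof}

Three normals give the half-turns.

\begin{proposition}\label{pr.ell}
If $B$ satisfies (iv), then it is an ellipsoid with center $0$.
\end{proposition}
\begin{proof}
By Proposition~\ref{pr.symm}, $h$ is a norm and $F(-\xi)=-F(\xi)$. Almost every $\theta\ne 0$ has a one-point face $F(\theta)=\{e\}$. Fix such a $\theta$. Since $\theta\cdot e=h(\theta)>0$, the hyperplane $V=e^\perp$ is a complement of $\bR\theta$, and $\dim V=n-1\ge2$. By Lemma~\ref{le.turn} it is enough to check \eqref{eq.turn}, and we may assume $s\ne0$.

For $0\ne\xi\in V$, apply Lemma~\ref{le.jam} to
\[
(\xi+s\theta)+(-\xi)+(-s\theta)=0 .
\]
As $F(-s\theta)$ is $\{e\}$ or $\{-e\}$, we obtain $x\in F(\xi+s\theta)$ and $y\in F(\xi)$ such that $x,y,e$ are linearly dependent. The vectors $y$ and $e$ are independent, because $\xi\cdot y=h(\xi)>0$ while $\xi\cdot e=0$. Therefore
\[
x\in\bR y+\bR e=\bR y+V^\perp .
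\]
Now $x$ is a subgradient at $\xi$ of the convex function $f(\eta)=h(\eta+s\theta)$ on $V$, and $y$ is a subgradient at $\xi$ of the norm $h|_V$. By Lemma~\ref{le.even}, $f$ is even, which is \eqref{eq.turn}.
\end{proof}

The next implication is due to Bergman \cite[Lemmas 29 and 30]{berg}. We include a proof for completeness.

\begin{lemma}\label{le.berg}
Condition (ii) implies condition (iii).
\end{lemma}
\begin{proof}
Let $C\subseteq B$ be closed and convex. By compactness we may assume that, among its translates contained in $B$, the set $C$ is closest to $0$. Let $c$ be its point nearest to $0$ and suppose $c\ne0$, so that $c\cdot x\ge|c|^2>0$ on $C$. Let $z$ be the center of the section $S=\{x\in B\ |\ c\cdot x=|c|^2\}$. Then $S-2z=-S\subseteq B$.

We claim that $C-z\subseteq B$, that is, $\xi\cdot(x-z)\le h(\xi)$ for all $x\in C$ and all $\xi$. This is clear if $\xi\cdot z\ge0$. Otherwise, let $y$ be a point of $S$ maximizing $\xi\cdot y$. The segment from $y-2z\in-S$ to $x$ meets $S$ at a point $m$, and $\xi\cdot m\le\xi\cdot y<\xi\cdot(y-2z)$. So the functional $\xi$ decreases along this segment, and $\xi\cdot x\le\xi\cdot y$. The point $y-z$, midway between $y$ and $y-2z$, lies in $B$. Hence $\xi\cdot(x-z)\le\xi\cdot(y-z)\le h(\xi)$, as claimed.

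By convexity, $C-\varepsilon z\subseteq B$ for $0\le\varepsilon\le1$. But $c\cdot z>0$ gives $|c-\varepsilon z|<|c|$ for small $\varepsilon>0$, contrary to the choice of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.ell}]
Condition (ii) holds for a Euclidean ball about $0$ and is preserved by invertible linear maps, so (i) implies (ii). Lemma~\ref{le.berg} gives (ii) $\Rightarrow$ (iii), the implication (iii) $\Rightarrow$ (iv) is trivial, and Proposition~\ref{pr.ell} gives (iv) $\Rightarrow$ (i).
\end{proof}

\section{Illuminated bodies}\label{se.illum}

We finish with the form of Blaschke's theorem \cite[pp.~157--159]{bla} given in \cite[Theorem 4.4]{chir}. For earlier work on this theorem and its extensions, see Marchaud \cite{mar}.

\begin{definition}\label{def.bla}
A convex body $B\subset\bR^3$ is \emph{weakly Blaschke} if to each line $L$ there corresponds an affine plane $H$ meeting $\inter B$, such that the translates of $L$ through the points of $H\cap\partial B$ all miss $\inter B$.
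\end{definition}

\begin{theorem}\label{th.illum}
Every weakly Blaschke convex body is an ellipsoid.
\end{theorem}

The following lemma takes the place of Lemma~\ref{le.jam}.

\begin{lemma}\label{le.faces}
With $L$ and $H$ as in Definition~\ref{def.bla}, the plane $H$ meets $F(\xi)$ for every $\xi$ orthogonal to $L$.
\end{lemma}
\begin{proof}
If $L$ were parallel to $H$, its translate through a point of $H\cap\inter B$ would meet $H\cap\partial B$, which is excluded. So the projection $\pi$ onto $H$ along $L$ is defined. The connected set $\pi(\inter B)$ meets $H\cap B$ and avoids $H\cap\partial B$, so it lies in $H\cap B$. Taking closures, $\pi(B)\subseteq H\cap B$. Since $\xi\cdot\pi(x)=\xi\cdot x$, it follows that $\pi(F(\xi))\subseteq H\cap F(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.illum}]
For almost every $\theta$ we have one-point faces $F(\theta)=\{p\}$ and $F(-\theta)=\{q\}$. Put $e=p-q$ and $V=e^\perp$. Then $V$ is a complement of $\bR\theta$, since $\theta\cdot e=w(\theta)>0$. Move the origin to any point of the chord $pq$.

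Fix $s\in\bR$. For $0\ne\xi\in V$, take $L$ orthogonal to $\xi$ and $\theta$. By Lemma~\ref{le.faces}, the corresponding plane $H$ contains $p$ and $q$, as well as points $x\in F(\xi+s\theta)$, $y\in F(\xi)$ and $y'\in F(-\xi)$. Thus $H$ is a linear subspace. It is spanned by $e$ and $y-y'$, because $\xi\cdot(y-y')=w(\xi)>0=\xi\cdot e$. Hence $x\in\bR(y-y')+V^\perp$, and Lemma~\ref{le.even} with $N=w|_V$ and $f(\eta)=h(\eta+s\theta)$ yields \eqref{eq.turn}.

In particular $B$ is invariant under the involution $R^t$ from the proof of Lemma~\ref{le.turn}. The fixed set of $R^t$ is the line $\bR e$ through $p$ and $q$, so the centroid of $B$ lies on the chord $pq$. We may therefore take the centroid as the origin for all such $\theta$ at once, and Lemma~\ref{le.turn} completes the proof.
\end{proof}

\end{document}
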